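# A short proof of the Zhang–Ge theorem on private information retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Ge proved that one of $M$ files, stored on $N$ servers with any $[N,K]$ MDS code, can be retrieved privately against $T\le N-K$ colluding servers at rate $(1+R+\dots+R^{M-1})^{-1}$, where $R=1-\binom{N-T}{K}/\binom NK$. We give a self-contained proof of about one page. The requests are indexed by the cells of a cube and defined by one formula. Decoding is polynomial interpolation along parallel lines. The rate is the size of a slab of the cube divided by the size of the cube with a corner removed.

## 1. The theorem

Let $\mathbb F$ be a finite field. The files $W_1,\dots,W_M\in\mathbb F^{L\times K}$ are independent and uniform, and the scheme may choose the number of rows $L$. The storage code has generator columns $g_1,\dots,g_N\in\mathbb F^K$, any $K$ of which are linearly independent. Server $j$ stores $W_1g_j,\dots,W_Mg_j$.

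A user who wants $W_\theta$ sends random queries, independent of the files, and must recover $W_\theta$ from the answers without error. The scheme is *$T$-private* if the joint distribution of the queries to any $T$ servers does not depend on $\theta$. Answers are functions of the queries and the stored data, so the entire view of those servers is then independent of $\theta$. The *rate* is the file size divided by the total download.

**Theorem (Zhang–Ge [1]).** *Let $K,T,M\ge1$ and $K+T\le N$. For every $[N,K]$ MDS storage code there is a $T$-private scheme of rate*
$$
\frac1{1+R+\dots+R^{M-1}},\qquad R=1-\frac{\binom{N-T}{K}}{\binom NK}.
$$

The proof in [1] assumes that $\mathbb F$ is sufficiently large. We prove the theorem over every finite field.

## 2. Previous work and what is new

**Known results.** For $K=1$ and for $T=1$ this rate is the capacity, by Sun and Jafar [2] and Banawan and Ulukus [3] respectively. Higher rates are known for special codes or parameters. For generalized Reed–Solomon storage, D'Oliveira and El Rouayheb [4] lift the scheme of Freij-Hollanti et al. [5] to reach $R=(K+T-1)/N$. See [6] for a correction to that construction and [7] for a recent treatment when $N\ge KT$. Further improvements, notably for two files, appear in [8, 9]. We do not improve any rate.

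**Known proofs.** The proof in [1] creates $\alpha^{M-|S|}\beta^{|S|-1}$ blocks of requests for each nonempty set $S$ of files, where $\alpha,\beta$ solve a balance equation. It groups the blocks, encodes each group with an auxiliary MDS code, and allocates disjoint rows of random matrices to the groups. Three binomial sums then show that enough rows exist and give the rate.

One can also let each set of $K$ servers simulate a replicated server and invoke a linear capacity-achieving scheme for replicated, colluding servers [2, 4, 10]. That moves the work into the invoked scheme. The simplest such construction I know is the lifting of [4], which uses a recursively defined symbolic matrix, a count of its entries of each type, and two binomial sums. The 2026 construction in [7] still uses blocks with multiplicities like those of [1].

**What is new.** The contribution is the proof. One fixed cube replaces the combinatorial constructions above. There is no recursion, balance equation, grouping, row allocation or binomial summation, and no result about private information retrieval is invoked. We use two facts of linear algebra:

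- A Vandermonde matrix with distinct nodes is invertible.
- $\mathrm{GL}_L(\mathbb F)$ acts transitively on linearly independent lists of a given length.

**Borrowed ideas.** Sending each request to $K$ servers, with all $K$-sets used, comes from [1]. Hiding requests with random bases while MDS-coding the unwanted files comes from [2], and the polynomial encoding is that of Shamir [11]. Tian, Sun and Chen [12] assign index vectors to servers by their coordinate sum, use dummy zero symbols, and decode by varying the wanted coordinate. See [13] for coded storage.

The scheme of [12] is for non-colluding servers and uses one random line of a cube. Two colluding servers would see the direction of that line, which is $\theta$. Here we use the whole cube, which has no preferred direction, and hide the direction in the linear dependencies among the requests.

## 3. The proof

### Teams

Call a set of $K$ servers a *team*. Put
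$$
n=\binom NK,\qquad t=\binom NK-\binom{N-T}K,
$$
and number the teams $0,\dots,n-1$. Any set of $T$ servers meets exactly $t$ teams. We have $1\le t<n$ and $R=t/n$. Assume for now that $\mathbb F$ contains distinct elements $a_0,\dots,a_{n-1}$.

A *request* is a tuple $(v_1,\dots,v_M)$ of row vectors in $\mathbb F^L$. Server $j$ answers it with the single symbol $\sum_m v_mW_mg_j$. By the MDS property, the $K$ answers of a team to the same request determine $\sum_m v_mW_m\in\mathbb F^K$.

### The cube

Define
$$
X=\{0,\dots,n-1\}^M,\qquad X_m=\{x\in X:x_m\ge t\},\qquad L=|X_m|=(n-t)n^{M-1}.
$$
Assign the cell $x$ to team $(x_1+\dots+x_M)\bmod n$. None of this depends on $\theta$.

Now partition $X$ into *lines* in direction $\theta$. A line $\ell=(\ell_0,\dots,\ell_{n-1})$ consists of $n$ cells that agree outside coordinate $\theta$, where $\ell_s$ has $\theta$-coordinate $s$. Three properties are immediate from the definitions.

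- **(a)** Each line contains exactly one cell of each team.
- **(b)** $\ell_s\in X_\theta$ if and only if $s\ge t$.
- **(c)** For $m\ne\theta$, the set $X_m$ is a union of lines.

### The requests

Independently for each $m$, choose a uniformly random ordered basis $(b_m(x))_{x\in X_m}$ of $\mathbb F^L$. Put $b_m(x)=0$ for $x\notin X_m$. On every line $\ell$, define
$$
v_m(\ell_s)=
\begin{cases}
b_m(\ell_s), & m=\theta,\\[2pt]
b_m(\ell_0)+a_s\,b_m(\ell_1)+\dots+a_s^{\,t-1}\,b_m(\ell_{t-1}), & m\ne\theta .
\end{cases}
\tag{1}
$$
For every $m$, the vector $v_m(x)$ is zero outside $X_m$. For $m\neq\theta$ this follows from (c).

For each $x\in X_1\cup\dots\cup X_M$, in lexicographic order, send the request $(v_1(x),\dots,v_M(x))$ to the team of $x$. The remaining cells form the corner $\{0,\dots,t-1\}^M$. Their requests are zero and are not sent. The user therefore knows
$$
A(x)=\sum_m v_m(x)W_m\qquad\text{for every }x\in X.
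$$

### Decoding

On a line $\ell$, formula (1) gives
$$
A(\ell_s)=b_\theta(\ell_s)W_\theta+p_\ell(a_s),
\qquad\text{where}\quad
p_\ell(z)=\sum_{i=0}^{t-1}z^i\sum_{m\ne\theta}b_m(\ell_i)W_m .
$$
By (b), the term $b_\theta(\ell_s)W_\theta$ vanishes for $s<t$. So the user knows $t$ values of $p_\ell$, which has degree less than $t$, and can interpolate and subtract it. This yields $b_\theta(x)W_\theta$ for all $x\in X_\theta$. These vectors $b_\theta(x)$ form a basis, so the user recovers $W_\theta$.

### Privacy

Fix $T$ servers, and let $Y$ be the set of cells whose team contains at least one of them. Their queries are assembled, by a rule that does not depend on $\theta$, from the lists
$$
V_m=(v_m(x))_{x\in X_m\cap Y},\qquad m=1,\dots,M.
$$

Each list $V_m$ is linearly independent. For $m=\theta$ it is part of a basis. For $m\ne\theta$, split $X_m$ into lines by (c). By (a), each such line $\ell$ has exactly $t$ cells in $Y$. By (1), the vectors at these cells arise from $b_m(\ell_0),\dots,b_m(\ell_{t-1})$ through an invertible Vandermonde matrix. Different lines use disjoint parts of the basis, so the whole list is linearly independent.

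For any $P\in\mathrm{GL}_L(\mathbb F)$, replacing each $b_m(x)$ by $b_m(x)P$ preserves the distribution of the basis and replaces each $v_m(x)$ by $v_m(x)P$. By transitivity, $V_m$ is uniform on the linearly independent lists indexed by $X_m\cap Y$. This distribution does not depend on $\theta$. The $M$ lists come from independently chosen bases, so their joint distribution does not depend on $\theta$ either.

### Rate

The user downloads $K$ symbols for each of the $n^M-t^M$ cells outside the corner, and the file has $KL$ symbols. The rate is
$$
\frac{(n-t)n^{M-1}}{n^M-t^M}=\frac{1-R}{1-R^M}=\frac1{1+R+\dots+R^{M-1}}.
$$

### Small fields

If $|\mathbb F|<n$, take a finite extension $\mathbb E$ with $|\mathbb E|\ge n$ and an $\mathbb F$-basis $\omega_1,\dots,\omega_e$ of $\mathbb E$. Use files with $eL$ rows. Cut each file into blocks $W^{(1)},\dots,W^{(e)}\in\mathbb F^{L\times K}$ and identify it with $W=\sum_r\omega_rW^{(r)}\in\mathbb E^{L\times K}$.

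Server $j$ already holds $Wg_j=\sum_r\omega_rW^{(r)}g_j$, and the code remains MDS over $\mathbb E$ because its minors are unchanged. Run the scheme over $\mathbb E$. Measured in symbols of $\mathbb F$, both the file size and the download are multiplied by $e$, so the rate is the same. $\blacksquare$

## 4. Remarks

**Download measured by entropy.** In [1] the download is the sum of the entropies of the servers' answers. This is at most our symbol count, which suffices for achievability. In fact the two are equal.

To see this, take a linear relation among the requests sent to one server, and include that server in a set of $T$ servers. Since $V_m$ is linearly independent, the $m$-th component of the relation forces the coefficient of every cell in $X_m$ to vanish. Every requested cell lies in some $X_m$, so the relation is trivial. The server's stored vector is uniform because $g_j\ne0$. Its answers are therefore independent uniform symbols.

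**Example.** Take $N=4$ and $K=T=M=2$, so that $n=6$, $t=5$ and $L=6$. The requested cells are the last row and last column of a $6\times6$ square, 11 cells in all. Five teams each supply one combination of rows of $W_1$ and one of rows of $W_2$. The sixth team supplies the sum of two such combinations.

The six coefficient vectors for the wanted file form a basis. The six for the other file are values of a polynomial of degree four, so its five separate combinations determine its contribution to the sum. The rate is $6/11$, and the scheme runs directly over $\mathbb F_7$. The same example in [1] uses 36 rows per file and an auxiliary $[36,30]$ MDS code.

**The simplification does not require longer files.** Put $d=\gcd(n,t)$, $n'=n/d$ and $t'=t/d$. The scheme of [1] uses $n(n')^{M-1}$ rows. Over a field with at least $n$ elements, our proof works with only $(n-t)(n')^{M-1}$ rows, as follows.

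Use the cells $(c,x)\in\{0,\dots,d-1\}\times\{0,\dots,n'-1\}^M$. Define $X_m$ by the condition $x_m\ge t'$, and assign $(c,x)$ to team
$$
c+d\big((x_1+\dots+x_M)\bmod n'\big).
$$
A line is obtained by letting $c$ and $x_\theta$ vary, and its $n$ cells are numbered by $s=c+dx_\theta$. Properties (a)–(c) still hold, so formula (1), decoding and privacy are unchanged. Now $L=d(n'-t')(n')^{M-1}$ and $d\big((n')^M-(t')^M\big)$ cells are requested, which gives the same rate. This is not a record: simulating the more involved replicated schemes of [10] with teams needs only $d(n')^{M-1}$ rows.

**Special cases.** Setting $K=1$ gives $R=T/N$, and setting $T=1$ gives $R=K/N$. Section 3 thus also proves the achievability parts of the capacity theorems for colluding replicated servers [2] and for non-colluding coded servers [3].
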